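\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Fill}{Fill}

\title[Short proofs for nonbranched optimal transport]{Short proofs for nonbranched optimal transport with group coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrache and Z\"ust showed that minimal fillings with coefficients in a normed Abelian group $G$ are nonbranching in all geodesic spaces exactly when $G$ has nonbranching optimal transport plans. We prove this without polyhedral approximation or general position. The approximation errors are arranged to be integer chains, and these are controlled by the duality for finite matchings. We also give short proofs of the accompanying classifications of discrete groups, of finite-dimensional normed spaces and of groups with acyclic plans. For finitely generated groups the classification as first stated needs a discreteness hypothesis, and we determine what happens without it.
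\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
In a transport network it may pay to merge shipments at junctions that are neither sources nor sinks. Petrache and Z\"ust \cite{PZ,PZj} found the groups of coefficients for which such junctions are never needed. The purpose of this note is to reach their results by a shorter and more elementary route. Numbered references and comparisons of proofs refer to the version \cite{PZ}.

\medskip

\noindent Throughout, $G$ is a \textbf{normed Abelian group}: $|g+h|\le|g|+|h|$, $|-g|=|g|$, and $|g|=0$ exactly for $g=0$. Completeness is not assumed. A \textbf{plan} for elements $g_1,\dots,g_n\in G$ with sum zero is a matrix $(g_{ij})$ over $G$ with $g_{ij}=-g_{ji}$, $g_{ii}=0$ and $\sum_jg_{ij}=g_i$.

\begin{definition}[Optimal transport plans]
Let $x_1,\dots,x_n$ be distinct points of a metric space and let $T=\sum_ig_i\curr{x_i}$ with $\sum_ig_i=0$. The cost of a plan is $\sum_{i<j}|g_{ij}|\,d(x_i,x_j)$, and $OT(T)$ denotes the infimum of these costs. If the infimum is always attained, $G$ has \textbf{optimal transport plans}.
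\end{definition}

\subsection{Nonbranching plans}
The triangle inequality gives $|g_i|\le\sum_j|g_{ij}|$ for any plan. We call the plan \textbf{nonbranching} if equality holds for every $i$. We call it \textbf{acyclic} if the pairs $\{i,j\}$ with $g_{ij}\ne0$ form a forest on $\{1,\dots,n\}$.

\begin{definition}[Nonbranching optimal transport plans]
The group $G$ has \textbf{nonbranching optimal transport plans} if it has optimal transport plans and
\begin{equation}\tag{NBP}\label{nbp}
\text{every finite list in $G$ with sum zero has a nonbranching plan.}
\end{equation}
It has \textbf{acyclic nonbranching optimal transport plans} if every such list has a plan that is both nonbranching and acyclic.
\end{definition}

\noindent We also say that $G$ has \textbf{collinear zero-mean triples} if, whenever $a+b+c=0$, one of $|a|,|b|,|c|$ is the sum of the other two. In metric terms, any three points of $G$ embed isometrically in $\R$.

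\subsection{The minimal filling problem}
We use the rectifiable chains $\mathcal R_1(X;G)$ and the mass $\M$ of De Pauw and Hardt \cite{DPH}. A \textbf{Lipschitz chain} is a finite sum of Lipschitz paths with coefficients in $G$, and a path from $p$ to $q$ with coefficient $g$ has boundary $g\curr q-g\curr p$. The infimum of $\M(S)$ over all $S\in\mathcal R_1(X;G)$ with $\partial S=T$ is written $\Fill_{G,X}(T)$.

\begin{definition}[Nonbranching minimal fillings]\label{filldef}
The group $G$ has \textbf{nonbranching minimal fillings} if, for every geodesic space $X$ and every $T=\sum_{i=1}^ng_i\curr{x_i}$ in $X$ with $\sum_ig_i=0$, the infimum $\Fill_{G,X}(T)$ is attained by a Lipschitz chain supported in a union of geodesic segments $[x_i,x_j]$, $i<j$.
\end{definition}

\noindent The proof below applies equally whether the segments are prescribed or may be chosen.

\subsection{Main results}
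The central statement is \cite[Theorem~1.7]{PZ}.

\begin{theorem}\label{equiv}
A normed Abelian group has nonbranching optimal transport plans if and only if it has nonbranching minimal fillings.
\end{theorem}

\noindent On a finite network, \eqref{nbp} removes junctions one at a time. The difficulty is to get from a chain to a finite network, since even two geodesics can overlap in a Cantor set; see \cite[\S3]{Z}. In \cite{PZ} the chain is mapped into $\ell_\infty^m$, replaced by a polyhedral chain by means of De Pauw's approximation theorem \cite[Theorem~4.2(D)]{DP}, and then moved into general position in a higher dimension.

\medskip

\noindent We use none of these three steps. In Lemma~\ref{network} we approximate the integer multiplicity of each path by a step function and close the resulting gaps by a matching. Beyond the definition of chains, this takes only the area formula for curves. The removal of a junction and the test space for the converse implication are taken from \cite{PZ}. Treating $G$-chains as combinations of integer chains is also the viewpoint of Menne and Scharrer \cite{MS}. For real coefficients, the duality between boundaries of $1$-currents and Lipschitz functions is a familiar tool; see for instance \cite{BDP}.

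\medskip

\noindent We turn to the classifications. The group $G$ is \textbf{discrete} if $\inf_{g\ne0}|g|>0$. An \textbf{$\ell_1$-sum} is a direct sum normed by adding the norms of the components.

\begin{theorem}\label{class}
Suppose that $G$ satisfies \eqref{nbp}.
\begin{enumerate}
\item If $G$ is discrete, it is isometrically isomorphic to an $\ell_1$-sum of rescaled copies of $\Z$ and $\Z_2$.
\item If $G$ is a real normed space of dimension $n<\infty$, it is linearly isometric to $\ell_1^n$.
\end{enumerate}
\end{theorem}

\noindent In \cite[Theorem~1.8]{PZ} the first conclusion is asserted for all finitely generated groups. In that form it is false: $\Z+\sqrt2\,\Z\subset\R$ is not discrete, yet it has nonbranching optimal transport plans by Lemma~\ref{examples}. The abstract of the journal version \cite{PZj} speaks of discrete groups instead. The correct statement under the original hypothesis is the following, and no other result here depends on it.

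\begin{proposition}\label{fg}
A finitely generated normed Abelian group has nonbranching optimal transport plans if and only if it is isometrically isomorphic to a finite $\ell_1$-sum of subgroups of $\R$ and rescaled copies of $\Z_2$.
\end{proposition}

\noindent For $\alpha\ge1$ let $V_\alpha$ be $\Z_2\times\Z_2$, with $(1,0)$, $(0,1)$, $(1,1)$ of norms $1$, $\alpha$, $1+\alpha$. The last two statements contain \cite[Theorem~1.9 and Proposition~1.10]{PZ}.

\begin{theorem}\label{acyclic}
Up to rescaling, the groups with acyclic nonbranching optimal transport plans are the subgroups of $\R$, the group $\Z_2$ and the groups $V_\alpha$. In particular, the nontrivial complete ones are $\R$, $\Z$, $\Z_2$ and the $V_\alpha$.
\end{theorem}

\begin{proposition}\label{czt}
Up to rescaling, the groups with collinear zero-mean triples are those of Theorem~\ref{acyclic} and $\Z_4$ with $|1|=1$, $|2|=2$.
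\end{proposition}

\noindent The proof in \cite{PZ} treats torsion, torsion-free and mixed groups separately. We avoid these cases by recognizing an instance of a theorem that goes back to Menger \cite{Me}, see also \cite{RR,Sz}: a metric space whose triples all embed in $\R$ embeds in $\R$ itself, unless it has exactly four points. A short proof is included.

\section{Proof of Theorem~\ref{equiv}}

\subsection{Finite networks}
A \textbf{network} in a metric space is a finite list of edges $(h,p,q)$, where $h\in G$ and $p,q$ are points. Its boundary is $\sum(h\curr q-h\curr p)$ and its cost is $\sum|h|\,d(p,q)$. Edges are formal triples, so the question of how they intersect does not arise.

\begin{lemma}\label{junction}
Assume \eqref{nbp}. In any metric space, a network with boundary $T=\sum_ig_i\curr{x_i}$ costs at least $OT(T)$.
\end{lemma}

\begin{proof}
We may delete loops and replace $(h,p,q)$ by $(-h,q,p)$ at any time. Let $v\notin\{x_1,\dots,x_n\}$ be a vertex, with edges $(a_i,v,v_i)$. The boundary vanishes at $v$, so $\sum_ia_i=0$, and the $a_i$ have a nonbranching plan $(a_{ij})$. Exchange the edges at $v$ for the edges $(a_{ij},v_j,v_i)$, $i<j$. Both families have boundary $\sum_ia_i\curr{v_i}$, and
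\[
\sum_{i<j}|a_{ij}|\,d(v_i,v_j)\le\sum_{i,j}|a_{ij}|\,d(v,v_i)=\sum_i|a_i|\,d(v,v_i)\ .
\]
This removes $v$ and creates no vertex. When only the $x_i$ are left, merging parallel edges gives a plan, again at no extra cost.
\end{proof}

\subsection{From chains to networks}
Embed $X$ isometrically in the Banach space $Y=\ell^\infty(X)$. We first recall the relevant definitions from \cite{DPH}.

\medskip

\noindent Let $I$ be a compact interval, let $\gamma:I\to Y$ be $1$-Lipschitz, and let $\theta$ be an integrable function on $I$ with values in $G$ or $\Z$. At $\mathcal H^1$-almost every $y\in\gamma(I)$, the chain $\gamma_\#\theta$ has multiplicity $\sum_{\gamma(t)=y}\pm\theta(t)$. The signs compare the direction of $\gamma$ with a chosen orientation of $\gamma(I)$. Mass is the $\mathcal H^1$-integral of the norm of the multiplicity. If $\theta$ is integer valued and $u:Y\to\R$ is Lipschitz, then
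\begin{equation}\label{area}
\int_I\theta\,(u\circ\gamma)'\,dt\quad\text{depends only on $u$ and $\gamma_\#\theta$}\ ,
\end{equation}
because the area formula turns it into the integral over $\gamma(I)$ of the multiplicity times the tangential derivative of $u$.

\medskip

\noindent A rectifiable chain $S$ is a mass convergent sum of chains $\gamma_\#\theta$. Since step functions are dense in $L^1$, it is a limit in mass of Lipschitz chains $L_j$ in $Y$. Its boundary is by definition the flat limit of the $\partial L_j$. For a finite $0$-chain $T$, the equation $\partial S=T$ therefore means that $\M(R_j)+\M(T-\partial L_j-\partial R_j)\to0$ for some Lipschitz chains $R_j$. Taking $L=L_j+R_j$, we get for each $\epsilon>0$ a Lipschitz chain $L$ in $Y$ with
\begin{equation}\label{bdry}
\M(L)<\M(S)+\epsilon\ ,\qquad \M(T-\partial L)<\epsilon\ .
\end{equation}
If $G$ is incomplete, these definitions are read in its completion. A small change of the finitely many coefficients of $L$ then puts them in $G$ and preserves \eqref{bdry}.

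\medskip

\noindent We also use Kantorovich duality for finite matchings, and recall its classical proof; compare \cite[Chapter~5]{V}.

\begin{lemma}\label{matching}
Let $p_1,\dots,p_N,q_1,\dots,q_N\in Y$, with the $q_j$ ordered so that $\sum_jd(p_j,q_j)$ is least. Then some $1$-Lipschitz $u:Y\to\R$ satisfies $u(q_j)-u(p_j)=d(p_j,q_j)$ for all $j$.
\end{lemma}

\begin{proof}
Allow any step $x\to y$ at the price $d(x,y)$, and special steps $q_j\to p_j$ at the price $-d(p_j,q_j)$. A closed walk splits into closed walks that repeat no special step. These have nonnegative price, by the triangle inequality and the choice of the ordering. Hence the infimum $u(y)$ of the prices of walks from $p_1$ to $y$ is finite. Appending one step shows that $u$ is $1$-Lipschitz and that $u(p_j)\le u(q_j)-d(p_j,q_j)$.
\end{proof}

\noindent The next lemma is the main step. It holds for every normed Abelian group.

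\begin{lemma}\label{network}
For each Lipschitz chain $L$ in $Y$ and each $\epsilon>0$, some network with boundary $\partial L$ costs at most $\M(L)+\epsilon$.
\end{lemma}

\begin{proof}
Join the paths of $L$ by line segments into one curve $\gamma:I\to Y$, parametrized by arc length. Then $L=\gamma_\#\bigl(\sum_k\mathbf 1_{I_k}h_k\bigr)$ for finitely many intervals $I_k\subset I$ and $h_k\in G$. The set of first visits
\[
A:=\{t\in I\ |\ \gamma(s)\ne\gamma(t)\text{ for all }s<t\}
\]
is Borel, as its complement is $\sigma$-compact. The map $\gamma|_A$ is a bijection onto $\gamma(I)$, and by the area formula it carries Lebesgue measure to $\mathcal H^1$. Orient $\gamma(I)$ by $\gamma|_A$. For $t\in A$ let $m_k(t)$ be the multiplicity of the integer chain $\gamma_\#\mathbf 1_{I_k}$ at $\gamma(t)$, and put $m_k=0$ outside $A$. Then $m_k\in L^1(I;\Z)$, and
\begin{equation}\label{first}
\gamma_\#m_k=\gamma_\#\mathbf 1_{I_k}\ ,\qquad \M(L)=\int_I\Bigl|\sum_km_kh_k\Bigr|\,dt\ .
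\end{equation}
Given $\delta>0$, choose integer valued step functions $s_k$ with $\int_I|m_k-s_k|\le\delta$. We split $L$ into Lipschitz chains as
\[
L=\gamma_\#\theta+\sum_kh_kE_k\ ,\qquad \theta:=\sum_ks_kh_k\ ,\qquad E_k:=\gamma_\#(\mathbf 1_{I_k}-s_k)\ .
\]

\noindent For each step $(a,b)$ of $\theta$, with value $h$, take the edge $(h,\gamma(a),\gamma(b))$. These edges have boundary $\partial\gamma_\#\theta$. By \eqref{first} they cost at most $\int_I|\theta|\le\M(L)+\delta\sum_k|h_k|$.

\medskip

\noindent The chain $E_k$ has integer coefficients, so $\partial E_k=\sum_j(\curr{q_j}-\curr{p_j})$ for finitely many points, possibly repeated. Order them and choose $u$ as in Lemma~\ref{matching}. The fundamental theorem of calculus, followed by \eqref{area} and \eqref{first}, gives
\[
\sum_jd(p_j,q_j)=\int_I(\mathbf 1_{I_k}-s_k)(u\circ\gamma)'\,dt=\int_I(m_k-s_k)(u\circ\gamma)'\,dt\le\delta\ .
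\]
So the edges $(h_k,p_j,q_j)$ have boundary $h_k\partial E_k$ and cost at most $\delta|h_k|$. All the edges together have boundary $\partial L$ and cost at most $\M(L)+2\delta\sum_k|h_k|$. Now take $\delta$ small.
\end{proof}

\subsection{The two implications}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Suppose that $G$ has nonbranching optimal transport plans, and let $T$ be as in Definition~\ref{filldef}. After merging equal points we may assume that the $x_i$ are distinct and that $n\ge2$. Let $D$ be the diameter of $\{x_1,\dots,x_n\}$.

\medskip

\noindent Given a rectifiable $S$ with $\partial S=T$ and $\epsilon>0$, take $L$ from \eqref{bdry} and a network from Lemma~\ref{network}. Write $T-\partial L=\sum_jb_j\curr{y_j}$ with distinct $y_j$, so that $\sum_jb_j=0$ and $\sum_j|b_j|<\epsilon$. Adding the edges $(b_j,x_1,y_j)$ produces a network with boundary $T$. For the metric $\min\{d,D\}$, which agrees with $d$ on the $x_i$, it costs at most $\M(S)+(2+D)\epsilon$. Lemma~\ref{junction} now yields
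\[
OT(T)\le\Fill_{G,X}(T)\ .
\]
Take an optimal plan and, for $i<j$, put the coefficient $g_{ij}$ on any geodesic from $x_j$ to $x_i$. This is a filling of mass at most $OT(T)$, so it is minimal.

\medskip

\noindent Conversely, suppose that $G$ has nonbranching minimal fillings. Let $T=\sum_ig_i\curr{x_i}$, with $\sum_ig_i=0$, be given on an $n$-point metric space, rescaled to have diameter at most $2$. Join each pair $x_i,x_j$ by an edge of length $d(x_i,x_j)$, and call the resulting graph $\Gamma$. For each integer $k\ge1$ add a vertex $c_k$, joined to every $x_i$ by an edge of length $1+1/k$. Any passage $x_i\to c_k\to x_j$ can be strictly shortened within $\Gamma$. Hence the whole graph $X$ is geodesic, and all geodesics between the $x_i$ lie in $\Gamma$.

\medskip

\noindent Let $S$ be a minimal filling as in Definition~\ref{filldef}. Its multiplicity is constant on each edge. Indeed, by counting the signed entries of each path into a subinterval of an open edge, we see that the multiplicities at its ends differ by the total coefficient of $\partial S$ inside it, which is zero. Since $\partial S=T$, the multiplicities form a plan $(g_{ij})$, of cost $\M(S)$. Every other plan also defines a filling whose mass is its cost, so $(g_{ij})$ is optimal.

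\medskip

\noindent Finally, let all distances $d(x_i,x_j)$, $i\ne j$, equal $2$. Comparing $S$ with the filling that has coefficient $g_i$ on the edge from $c_k$ to $x_i$, we find
\[
\sum_{i,j}|g_{ij}|=\M(S)\le\Bigl(1+\frac1k\Bigr)\sum_i|g_i|\qquad\text{for all }k\ .
\]
Thus none of the inequalities $|g_i|\le\sum_j|g_{ij}|$ is strict, and \eqref{nbp} holds.
\end{proof}

\section{Proof of Theorem~\ref{class}}

\noindent Call $h$ a \textbf{part} of $g$, written $h\preceq g$, if $|g|=|h|+|g-h|$. In a nonbranching plan $g_{ij}\preceq g_i$, by the triangle inequality. As in \cite{PZ}, we test \eqref{nbp} on indecomposable elements and on extreme points. One lemma covers both uses.

\begin{lemma}\label{additive}
Assume \eqref{nbp}, and let $a_1,\dots,a_r\in G$. Suppose that $h\preceq a_i$ and $-h\preceq a_j$ with $i\ne j$ is possible only for $h=0$. Then $|\sum_ia_i|=\sum_i|a_i|$.
\end{lemma}

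\begin{proof}
In a nonbranching plan for $a_1,\dots,a_r,-\sum_ia_i$, the hypothesis forces $g_{ij}=0$ for $i,j\le r$. So $g_{i,r+1}=a_i$, and the claim is the nonbranching condition for the last row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(1): Call $e\ne0$ \textbf{indecomposable} if its only parts are $0$ and $e$. Write a given $g\ne0$ as a sum of nonzero terms whose norms add up to $|g|$. Discreteness bounds the number of terms, and when this number is largest all terms are indecomposable. Hence $G$ is generated by a set $B$ containing one element of each indecomposable pair $\pm e$.

\medskip

\noindent Let $(n_e)_{e\in B}$ be integers, almost all zero, with $n_e\in\{0,1\}$ if $2e=0$. Form the list with $|n_e|$ copies of $\operatorname{sign}(n_e)\,e$ for each $e$. No two of its entries are opposite, so Lemma~\ref{additive} gives $|\sum_en_ee|=\sum_e|n_e|\,|e|$. Thus the natural surjection onto $G$ from the corresponding $\ell_1$-sum of copies of $\Z$ and $\Z_2$ is an isometry.

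\medskip

\noindent (2): The unit ball is the convex hull of its extreme points, so some of them form a basis $e_1,\dots,e_n$. If $h\preceq e_i$ and $h\ne0,e_i$, then $e_i$ is a proper convex combination of $h/|h|$ and $(e_i-h)/|e_i-h|$, whence $h\in\R e_i$. By scaling, all parts of $t_ie_i$ lie in $\R e_i$ for $t_i\in\R$. Lemma~\ref{additive} gives $|\sum_it_ie_i|=\sum_i|t_i|$.
\end{proof}

\section{Proof of Theorem~\ref{acyclic} and of Proposition~\ref{czt}}

\subsection{Collinear triples}

\begin{proof}[Proof of Proposition~\ref{czt}]
The listed groups clearly have collinear zero-mean triples. Conversely, let $G$ have this property. If $G$ has four elements, the triple $1,1,2$ in $\Z_4$, or the triple of nonzero elements in $\Z_2\times\Z_2$, forces the stated norm. So assume that the order of $G$ is not $1$, $2$ or $4$.

\medskip

\noindent Fix $a\ne0$. As $\{0,a,x\}$ embeds in $\R$, there is a unique real number $\varphi(x)$ at distance $|x|$ from $0$ and at distance $|x-a|$ from $|a|$. Call a pair $x,y$ good if $|x-y|=|\varphi(x)-\varphi(y)|$, and bad otherwise. Pairs containing $0$ or $a$ are good.

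\medskip

\noindent Suppose that $x,y$ is bad. For every $z$, the distance $|x-y|$ is the sum or the absolute difference of $|x-z|$ and $|y-z|$. If both $x,z$ and $y,z$ are good, this leaves only
\begin{equation}\label{reflect}
|x-y|=|\varphi(x)+\varphi(y)-2\varphi(z)|\ .
\end{equation}
Taking $z=0$ and $z=a$, we see that every bad pair satisfies
\begin{equation}\label{bad}
\varphi(x)+\varphi(y)=|a|=|x-y|\ .
\end{equation}
The points $0,a,x,y$ are distinct, so there is a fifth point $z$. If $x,z$ and $y,z$ were both good, \eqref{reflect} and \eqref{bad} would give $\varphi(z)\in\{0,|a|\}$, that is, $z\in\{0,a\}$. So one of them, say $y,z$, is bad. Then $\varphi(z)=\varphi(x)$ by \eqref{bad}, and therefore $x,z$ is bad too. Now \eqref{bad} makes $x,y,z$ an equilateral triangle, which is impossible. Hence $\varphi$ is an isometric embedding.

\medskip

\noindent For each $g$, the map $x\mapsto\varphi(x+g)-\varphi(g)$ is another isometric embedding into $\R$ that vanishes at $0$. It therefore equals $\sigma_g\varphi$ with $\sigma_g=\pm1$. The symmetry of $\varphi(x+g)$ in $x$ and $g$ gives
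\[
(1-\sigma_g)\varphi(x)=(1-\sigma_x)\varphi(g)\ .
\]
If some $\sigma_g$ were $-1$, then $\varphi$ would take only the values $0$ and $\varphi(g)$, although $G$ has more than two elements. So $\varphi$ is a homomorphism.
\end{proof}

\subsection{Acyclic plans}
The following constructions are standard in real transport problems; see \cite{SV} and \cite[Lemma~4.1]{PZ}.

\begin{lemma}\label{examples}
The groups listed in Theorem~\ref{acyclic} have optimal transport plans, and every list in them with sum zero has an acyclic nonbranching plan.
\end{lemma}

\begin{proof}
The first claim is clear for finite groups. For $G\subset\R$, take an optimal real plan with the fewest nonzero entries. Suppose its graph has a cycle, and add a constant $t$ around that cycle. The cost is affine in $t$, hence constant by optimality, until an entry vanishes. This contradicts the choice of the plan, so the graph is a forest. Each nonzero entry is then the sum of the $g_i$ on one side of its edge, and so lies in $G$.

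\medskip

\noindent For the second claim, discard zero entries and use induction on the length of the list. If it is nonempty, there are $i\ne j$ with $-g_i\preceq g_j$. In $\R$, take entries of opposite signs with $|g_i|\le|g_j|$. In $\Z_2$ and $V_\alpha$, take two equal entries; if there are none, the list is $(1,0),(0,1),(1,1)$, and $(1,0)\preceq(1,1)$. Delete $g_i$ and replace $g_j$ by $g_j+g_i$. To an acyclic nonbranching plan for this shorter list attach the leaf $i$, with $g_{ij}=g_i$. The result is nonbranching because $|g_j|=|g_i|+|g_j+g_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
An acyclic nonbranching plan for a triple omits an edge, say $g_{23}=0$. Then
\begin{equation}\label{triple}
|g_1|=|g_{12}|+|g_{13}|=|g_2|+|g_3|\ .
\end{equation}
So Proposition~\ref{czt} applies, and Theorem~\ref{class}(1) excludes $\Z_4$. Lemma~\ref{examples} gives the converse. The last assertion holds because a nontrivial closed subgroup of $\R$ is $\R$ or cyclic.
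\end{proof}

\section{Finitely generated groups, and proof of Proposition~\ref{fg}}

\noindent Plans in an $\ell_1$-sum can be chosen component by component, so Lemma~\ref{examples} gives one implication. For the other, let $G\ne0$ be finitely generated and satisfy \eqref{nbp}. We split off one summand at a time, imitating the decomposition of a lattice ordered group into orthogonal pieces.

\medskip

\noindent The relation $\preceq$ is transitive by the triangle inequality. Also
\begin{equation}\label{nocancel}
|a+b|=|a|+|b|,\quad h\preceq a,\quad -h\preceq b\qquad\Longrightarrow\qquad h=0\ ,
\end{equation}
since $|a+b|\le|a-h|+|b+h|=|a|+|b|-2|h|$. Write $a\perp b$ if no nonzero part of $a$ is a part of $b$ or of $-b$. This relation is symmetric and passes to parts and to negatives. It implies $|a+b|=|a|+|b|$ by Lemma~\ref{additive}, and $a\perp a$ only for $a=0$. Call a subgroup \textbf{solid} if it contains all parts of its elements. Solid subgroups inherit \eqref{nbp}.

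\begin{lemma}\label{perp}
For $B\subset G$, the set $B^\perp:=\{g\ |\ g\perp a\text{ for all }a\in B\}$ is a solid subgroup.
\end{lemma}

\begin{proof}
Only closure under sums needs proof. Let $b,c\in B^\perp$, and let $h\preceq b+c$ be a part of $a$ or $-a$ for some $a\in B$. Then $h\perp b$ and $h\perp c$. In a nonbranching plan for $h$, $b+c-h$, $-b$, $-c$ we therefore have $g_{13}=g_{14}=0$, while $g_{12}=0$ by \eqref{nocancel}. Hence $h=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fg}]
Define the size of a subgroup as its rank plus the order of its torsion subgroup. If $0\ne a\in K^\perp$ for a subgroup $K$, then $\langle a\rangle\cap K=0$ by Lemma~\ref{perp}, so adjoining $a$ to $K$ increases the size. Let $H$ be a nonzero solid subgroup of least size. No two nonzero elements $a,b\in H$ satisfy $a\perp b$, for otherwise $H\cap\{a\}^\perp$ would be a smaller one.

\medskip

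\noindent \textbf{Claim 1.} \textit{$H$ has order two or is isometrically isomorphic to a subgroup of $\R$.}

\smallskip

\noindent Given a nonbranching plan for a triple, put $u=g_{12}$, $v=g_{23}$, $w=g_{31}$. Then
\begin{equation}\label{tripod}
g_1=u-w,\qquad g_2=v-u,\qquad g_3=w-v\ ,
\end{equation}
and in each difference the norms add. By \eqref{nocancel}, no two of $u,v,w$ share a nonzero part. Suppose that the triple lies in $H$ and that $u,v,w\ne0$. Since $u\not\perp v$, some $h\ne0$ is a part of both $u$ and $-v$. Since $h\not\perp w$, some nonzero $k\preceq h$ is a part of $w$ or of $-w$. Then $k$ is shared by $u,w$, or $-k$ is shared by $v,w$, a contradiction.

\medskip

\noindent So one of $u,v,w$ vanishes, and the triple is collinear by \eqref{triple}. Proposition~\ref{czt} gives the claim unless $H$ has order four. In that case Theorem~\ref{class}(1) makes $H$ an $\ell_1$-sum of two copies of $\Z_2$. Their generators satisfy $a\perp b$ by \eqref{nocancel}, which was excluded.

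\medskip

\noindent \textbf{Claim 2.} \textit{Every $g\in G$ has a nearest point $m$ in $H$.}

\smallskip

\noindent We may assume $H\subset\R$. Choose $a\in H$ with $|a|\ge2|g|$ and put $(p_1,p_2,p_3)=(a,-a,g)$. Apply \eqref{tripod} to the triple $p_2-p_3$, $p_3-p_1$, $p_1-p_2$, and let $m:=g+u$. The differences $m-p_i$ are $v,w,u$, so
\[
|p_i-p_j|=|p_i-m|+|m-p_j|\qquad\text{for }i\ne j\ .
\]
In particular $m+a\preceq2a$. Hence $m$ lies in $H$, between $-a$ and $a$. Any $b\in H$ with $|b|\le|a|$ lies between $m$ and some $p\in\{a,-a\}$, and then
\[
|g-b|\ge|g-p|-|b-p|\ge|g-p|-|m-p|=|g-m|\ .
\]
If $|b|>|a|$, then $|g-b|\ge|g|\ge|g-m|$ by the case $b=0$. This proves the claim.

\medskip

\noindent A nonzero part $h\in H$ of $g-m$ would make $m+h$ nearer to $g$ than $m$ is. As $H$ is solid, it follows that $g-m\in H^\perp$. Thus $G$ is the $\ell_1$-sum of $H$ and $H^\perp$. The latter satisfies \eqref{nbp} and has smaller size than $G$, and induction finishes the proof.
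\end{proof}

\end{document}
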